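\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bX}{\mathbb X}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\LA}{\Lambda_{\mathcal A}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\Hom}{\operatorname{Hom}}
\allowdisplaybreaks

\begin{document}

\title{Jordan form for symplectic groupoid and cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekhov, Shapiro, and Huang showed that, in the cluster realization of the $\A_n$-groupoid of upper-triangular matrices, the eigenvalues of the quantum operator $\bA\bA^{-\dagger}$ are monomials in Casimirs. We find the Jordan form of this operator over the skew field of cluster variables for all values of the Casimirs, including those at which eigenvalues coincide. For $q^4\ne1$ we show that its minimal polynomial is the same in every representation with the given Casimirs, and that this restriction on $q$ is sharp. In the semiclassical case we list all Jordan types occurring on the cluster torus, find the dimension and the number of components of each stratum, and show that the cluster variables cover a dense subset of every symplectic leaf.
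\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Symplectic groupoid and its characteristic equation}

We write $\A_n$, $n\ge2$, for the set of complex unipotent upper-triangular $n\times n$ matrices, regarded as Gram matrices of bilinear forms. Bondal \cite{Bondal} showed that the changes of basis $\bA\mapsto B\bA B^\T$ that keep a matrix inside $\A_n$ form a symplectic groupoid. The leaves of the resulting Poisson structure are the connected components of the intersections of $\A_n$ with congruence classes. The congruence class of $\bA$ is in turn determined by the Jordan form of $\bA\bA^{-\T}$.

Chekhov and Shapiro \cite{CS} expressed the entries of $\bA$, and of its quantization, through the Fock--Goncharov variables \cite{FG} of a triangle. In this realization, Chekhov, Shapiro, and Huang \cite[Theorem~4.1]{CSH} found that the eigenvalues of
$$
\bX:=\bA\bA^{-\dagger}
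$$
are monomials in the Casimirs of the $\A_n$-quiver. Their key observation, on which we also rely, is that the pencil $\bA-\lambda\bA^\dagger$ is equivalent to a triangular one. This gives the Jordan form when the eigenvalues are distinct. As they point out, it gives no control over the Jordan form otherwise.

Later work on coinciding eigenvalues has concerned the semiclassical condition $\operatorname{rank}(\bA+\bA^\T)\le4$, which holds on the leaves coming from Teichm\"uller spaces. Brodsky et al.\ \cite{Geom} solved it for $n\le6$, and Choi \cite{Choi} showed that a birational Weyl group action permutes the components of its solution set transitively. On the quantum side, Molev, Ragoucy, and Sorba \cite{MRS} had obtained a characteristic identity for the reflection equation algebra, and closed formulas for quantum Pfaffians and other Casimirs are given in \cite{JZ,BCT}. These results do not say when a divisor of the characteristic polynomial already annihilates $\bX$. For the undeformed algebra $U(\mathfrak{so}_n)$, the characteristic identity goes back to \cite{BG}, and the minimal polynomial depends on the module and not only on its central character \cite{OO}.

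\subsection{Coinciding eigenvalues}

Our aim is to remove the assumption that the eigenvalues are distinct. The answer is Theorem~\ref{th:main}. Over the skew field of cluster variables, each eigenvalue carries a single Jordan block, with one exception: for even $n$, the eigenvalue $q^{1-n}$ carries an additional block of size one. If $q^4\ne1$, the minimal polynomial is moreover the same in \emph{every} representation of the cluster variables with the given Casimirs. This includes the finite-dimensional representations at roots of unity. We obtain a necessary and sufficient condition for a power of $\bX$ to be scalar (Corollary~\ref{cor:order}), where \cite{CSH} gave a sufficient one. We also correct a power of $q$ in the eigenvalues (Remark~\ref{rm:shift}).

For $q=1$ the Jordan form depends on the point of the cluster torus. Theorem~\ref{th:classical} describes the resulting stratification for all $n$, all values of the Casimirs, and all Jordan types.

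\section{The $b_n$-quiver and transport matrices}\label{s:triangle}

\subsection{Notations}

Put $m=\lfloor n/2\rfloor$ and $\bar a=n+1-a$. We fix $q\in\CC^*$ together with a logarithm, so that rational powers of $q$ are defined, and set
$$
\sigma:=-q^{-1}.
$$
The vertices of the $b_n$-quiver are the pairs $(j,k)$ with $j,k\ge0$ and $j+k\le n$; in the barycentric notation of \cite[Fig.~1]{CSH} this is the vertex $(n-j-k,j,k)$. A vertex is \emph{interior} if $j,k>0$ and $j+k<n$. Arrows go from $(j,k)$ to $(j,k+1)$, $(j-1,k)$, and $(j+1,k-1)$. An arrow has weight $1/2$ if it runs along a side of the triangle, and weight $1$ otherwise.

Let $\Lambda$ be the lattice with basis $e_{j,k}$. It carries the skew form for which $\langle e_\alpha,e_\beta\rangle$ is the weight of the arrow $\alpha\to\beta$, non-adjacent vertices being orthogonal. The quantum torus $\widehat\Upsilon$ has the basis of Weyl-ordered monomials $[x]$, $x\in\frac12\Lambda$, with
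$$
[x][y]=q^{\langle x,y\rangle}[x+y].
$$
We call $x$ the \emph{exponent} of $[x]$. A quantum torus is an Ore domain, and its units are the nonzero multiples of monomials. The conjugation $\dagger$ transposes matrices, reverses products, fixes every $[x]$, and inverts $q$. It is always applied before $q$ is given a numerical value.

\subsection{Transport matrices}

Put
$$
\tau_s=\sum_{k=0}^{s}e_{s-k,k},\qquad \mu_a=\sum_{s=0}^{a-1}\tau_s,\qquad w_{s,p}=\sum_{k=0}^{p}e_{s-k,k}\quad(0\le p<s).
$$
The matrix $M:=\M_3$ of \cite{CS,CSH} sums over the paths in the dual network from the side $j=0$ to the side $k=0$. The weight of a path is the product of the variables between the path and the corner $(0,0)$. Listing these variables along the diagonals $j+k=s$, we see that $M$ is lower triangular, $M_{aa}=[\mu_a]$, and
\begin{equation}\label{M}
M_{ab}=\sum_{b-1\ge p_b\ge p_{b+1}\ge\dots\ge p_{a-1}\ge0}\bigl[\mu_b+w_{b,p_b}+\dots+w_{a-1,p_{a-1}}\bigr],\qquad a>b.
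\end{equation}
The matrix $\M_1$ is obtained from $M$ by the rotation $e_{j,k}\mapsto e_{k,n-j-k}$.

By \cite{CS} (see also \cite{Douglas}), $M$ satisfies the $R$-matrix relation, that is, it is a \emph{quantum matrix}: for $a<c$ and $b<d$,
\begin{equation}\label{RTT}
\begin{gathered}
M_{ab}M_{ad}=q^{-1}M_{ad}M_{ab},\qquad M_{ab}M_{cb}=q^{-1}M_{cb}M_{ab},\\
M_{ad}M_{cb}=M_{cb}M_{ad},\qquad M_{ab}M_{cd}-M_{cd}M_{ab}=(q^{-1}-q)M_{ad}M_{cb},
\end{gathered}
\end{equation}
where the first two relations hold in every row and every column. Conventions in the literature differ by $q\leftrightarrow q^{-1}$; ours is fixed by $\langle e_{0,0},e_{1,0}\rangle=-1/2$.

For a quantum matrix $Y$ and sets $I=\{i_1<\dots<i_k\}$, $J=\{j_1<\dots<j_k\}$, the quantum minor is $\Delta(I|J)=\sum_{\omega\in S_k}\sigma^{\ell(\omega)}Y_{i_1j_{\omega(1)}}\cdots Y_{i_kj_{\omega(k)}}$. Write $I_{<a}=\{i\in I: i<a\}$, and define $I_{>a}$ similarly. We use the quantum Laplace expansions \cite[\S4.4]{PW}:
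\begin{align}
\sum_{b\in J}\sigma^{|J_{<b}|}\,Y_{ab}\,\Delta(I|J\setminus b)&=\sigma^{|I_{<a}|}\Delta(I\cup a|J),&&|J|=|I|+1,\label{row}\\
\sum_{b\in I}\sigma^{|I_{<b}|}\,Y_{ba}\,\Delta(I\setminus b|J)&=\sigma^{|J_{<a}|}\Delta(I|J\cup a),&&|I|=|J|+1.\label{col}
\end{align}
The right-hand side is to be read as zero if $a\in I$ in \eqref{row}, or if $a\in J$ in \eqref{col}.

\section{The $\A_n$-quiver and a triangular pencil}\label{s:A}

\subsection{Casimirs of the $\A_n$-quiver}

The lattice $\LA\subset\Lambda$ of the $\A_n$-quiver has the basis formed by the interior $e_{j,k}$ and the amalgamated vertices $f_r=e_{r,0}+e_{0,n-r}$, $0<r<n$. Let $\Upsilon\subset\widehat\Upsilon$ be the quantum torus of $\frac12\LA$; square roots are needed to write the entries of $\bA$. The Casimirs are
$$
C_i=[\tau_i+\tau_{n-i}]\quad(1\le i<n/2),\qquad C_{n/2}=[\tau_{n/2}]\quad(n\text{ even}).
$$
We define the \emph{degree} of the monomial $[x]$, $x=\sum x_{j,k}e_{j,k}$, to be the vector $\partial x$ with coordinates
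$$
(\partial x)_{j,k}=x_{j+1,k}-x_{j,k+1},\qquad j+k\le n-1.
$$
Then $\partial\tau_s=\partial\mu_a=0$, and the vectors $\epsilon_{s,p}:=\partial w_{s,p}$ are distinct coordinate vectors. The kernel of $\partial$ on $\LA$ consists of the vectors that are constant on diagonals, so the exponents of $C_1,\dots,C_m$ form a basis of it.

\begin{lemma}\label{lm:center}
Let $x\in\LA$ and $y=\partial x$. If $y=0$, then $[x]$ is central in $\Upsilon$. If $[x]$ is central in $\Upsilon$, then $q^{2y_{j,k}}=1$ for all $j,k$.
\end{lemma}

\begin{proof}
Count the arrows, using that $x_{r,0}=x_{0,n-r}$ for $0\le r\le n$. For interior $(j,k)$ and for $0<r<n$ this gives
\begin{align}
\langle x,e_{j,k}\rangle&=y_{j,k}+y_{j-1,k-1}-y_{j-1,k}-y_{j,k-1},\label{p1}\\
\langle x,f_r\rangle&=y_{r,0}-y_{r-1,0}+y_{0,n-r}-y_{0,n-r-1}.\label{p2}
\end{align}
The first claim follows. Now let $[x]$ be central, and work modulo the subgroup $\{d\in\mathbb Z:q^d=1\}$. Since $[x]$ commutes with $[e_{j,k}/2]$ and $[f_r/2]$, the expressions \eqref{p1} and \eqref{p2} vanish. From \eqref{p1} we get $y_{j,k}\equiv y_{j,0}+y_{0,k}-y_{0,0}$. As $x$ vanishes on the side $j+k=n$, we have $y_{n-1-k,k}=0$, and therefore
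$$
y_{j,k}\equiv y_{j,0}-y_{n-1-k,0}.
$$
Now \eqref{p2} becomes $2y_{r,0}\equiv2y_{r-1,0}$. Hence $2y_{j,k}\equiv0$.
\end{proof}

Let $\Upsilon_c$ be the quotient of $\Upsilon$ in which $C_1^{1/2},\dots,C_m^{1/2}$ are given arbitrary nonzero numerical values. By Schur's lemma, every irreducible $\Upsilon$-module is a module over some $\Upsilon_c$. Since $\ker\partial$ is a direct summand of $\LA$, the algebra $\Upsilon_c$ is again a quantum torus. In $\Upsilon_c$, monomials of equal degree are proportional, and monomials of distinct degrees are linearly independent. A part of this independence survives in every module.

\begin{lemma}\label{lm:indep}
Let $q^4\ne1$, and let $x_1,\dots,x_r\in\LA$. Suppose that for $i\ne j$ the vector $\partial x_i-\partial x_j$ is nonzero and has coordinates in $\{0,\pm1,\pm2\}$. Then $[x_1],\dots,[x_r]$ act by linearly independent operators in every nonzero $\Upsilon_c$-module $W$.
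\end{lemma}

\begin{proof}
Conjugations by the monomials of $\Upsilon$ are commuting linear maps of $\operatorname{End}W$. The operators $[x_i]$ are invertible, hence nonzero, and are common eigenvectors of these maps. By Lemma~\ref{lm:center}, no $[x_i-x_j]$ with $i\ne j$ is central, so the systems of eigenvalues are distinct.
\end{proof}

\subsection{Representing $\bA-\lambda\bA^\dagger$}

Let $Q=\operatorname{diag}(q^{1/2-a})$, and let $S$ be the antidiagonal matrix with $S_{a\bar a}=(-1)^{a+1}$. By \cite{CS} and \cite[Sec.~3]{CSH}, the matrix $\M_1^\T MQS\M_1$ is upper triangular with diagonal entries $q^{-1/2}[\kappa_b]$, where
$$
\kappa_b=\sum_{k\ge\bar b}e_{j,k}+\sum_{j<b}e_{j,k}.
$$
The $[\kappa_b]$ commute with one another and with $\Upsilon$, and the quantum matrix $\bA$ of the groupoid is obtained by normalizing them to $1$:
\begin{equation}\label{A}
\bA=K^{-1}\M_1^\T\,MQS\,\M_1K^{-1},\qquad K=\operatorname{diag}\bigl([\kappa_b/2]\bigr).
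\end{equation}
The $(a,\bar b)$ entry of $MQS-\lambda(MQS)^\dagger$ equals $-q^{1/2}\Theta_{ab}$, where
\begin{equation}\label{Theta}
\Theta_{ab}(\lambda)=\sigma^bM_{ab}-\lambda q^{-1}\sigma^{-\bar a}M_{\bar b\bar a}.
\end{equation}
The matrix $\Theta$ is lower triangular, as observed in \cite{CSH}. Its entries, however, do not lie in $\Upsilon$ and need not commute with the $C_i$. To remedy this, we put
$$
\rho=\sum_{k=0}^{n-1}e_{0,k},\qquad d_a=\tfrac12\rho+\sum_{0<j<a}e_{j,0},\qquad D_a=[d_a],\qquad D=\operatorname{diag}(D_a),
$$
$$
\Psi_{ab}(\lambda)=D_a^{-1}\Theta_{ab}(\lambda)D_{\bar b}^{-1},\qquad P=D\M_1K^{-1}.
$$
If $\Omega$ denotes the antidiagonal matrix of units, then
\begin{equation}\label{pencil}
\bA-\lambda\bA^\dagger=-q^{1/2}P^\dagger\,\Psi(\lambda)\,\Omega P.
\end{equation}
Finally, for $1\le a\le m$ put $t_a=C_aC_{a+1}\cdots C_m$ and
\begin{equation}\label{roots}
\lambda_a=(-q)^{1-n}t_a^{-1},\qquad \lambda_{\bar a}=(-q)^{1-n}t_a;\qquad \lambda_{m+1}=q^{-n}\ \text{ if $n$ is odd}.
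\end{equation}

\begin{lemma}\label{lm:pencil}
The matrices $P$ and $P^\dagger$ belong to $GL_n(\Upsilon)$. All exponents occurring in $\Psi$ lie in $\LA$, and $\Psi_{aa}=(\lambda-\lambda_a)U_a$, where $U_a$ is a nonzero multiple of $D_a^{-1}[\mu_{\bar a}]D_{\bar a}^{-1}$.
\end{lemma}

\begin{proof}
We first compute modulo the span of the interior vertices. By \eqref{M}, each exponent in $M_{ab}$ is
$$
e_{0,0}+\sum_{0<j<a}e_{j,0}+\sum_{0<k<b}e_{0,k}=d_a+d_{\bar b}-\sum_{r=1}^{n-b}f_r .
$$
Applied to $M_{ab}$ and $M_{\bar b\bar a}$, this proves the claim about the exponents of $\Psi$. Likewise, each exponent in $(\M_1)_{ab}$ is $\sum_{0<j<a}e_{0,n-j}+\sum_{0\le j<b}e_{j,n-j}$, while $\kappa_b$ is $\rho+2\sum_{0\le j<b}e_{j,n-j}+\sum_{0<r<b}f_r$. So each exponent in $P_{ab}$ is
\begin{equation}\label{Pexp}
\sum_{0<r<a}f_r-\frac12\sum_{0<r<b}f_r .
\end{equation}
Thus $P$ and $P^\dagger$ are triangular matrices over $\Upsilon$ with units on the diagonal.

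We turn to the diagonal of $\Psi$. The monomial $[\mu_a-\mu_{\bar a}]$ is central in $\Upsilon$, and equals $t_a^{-1}$ for $a\le m$. The identity $[-d][x][-d']=q^{\langle x,d-d'\rangle+\langle d,d'\rangle}[x-d-d']$ then gives
$$
D_a^{-1}[\mu_a]D_{\bar a}^{-1}=q^{\theta_a}[\mu_a-\mu_{\bar a}]\;D_a^{-1}[\mu_{\bar a}]D_{\bar a}^{-1},\qquad\theta_a=\langle\mu_a-\mu_{\bar a},\,d_a-d_{\bar a}\rangle .
$$
By \eqref{Theta}, the root of $\Psi_{aa}$ is therefore $(-1)^{n-1}q^{\theta_a-n}[\mu_a-\mu_{\bar a}]$. If $a=\bar a$, then $\theta_a=0$. For $0<r<n$, the pairing $\langle\tau_s,e_{r,0}\rangle$ is $1$ if $s=r$, is $-1/2$ if $s=r\pm1$, and is $0$ otherwise. Hence for $a<\bar a$
$$
\theta_a=\theta_{\bar a}=\sum_{s,r=a}^{n-a}\langle\tau_s,e_{r,0}\rangle=1,
$$
and we obtain \eqref{roots}.
\end{proof}

\section{Solving the Jordan form problem}\label{s:main}

Fix the values of the Casimirs, so that the $\lambda_a$ in \eqref{roots} are nonzero numbers. We call these values \emph{exceptional} if $n$ is even and $t_a=-1$ for some $a$; equivalently, if $n$ is even and $q^{1-n}$ is one of the $\lambda_a$. Put
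$$
\chi(\lambda)=\prod_{a=1}^n(\lambda-\lambda_a),\qquad
\chi_{\min}(\lambda)=\begin{cases}\chi(\lambda)/(\lambda-q^{1-n})&\text{for exceptional values},\\ \chi(\lambda)&\text{otherwise}.\end{cases}
$$

\begin{theorem}\label{th:main}
Let $q\in\CC^*$ and the values of the Casimirs be arbitrary, and let $\bX=\bA\bA^{-\dagger}$.
\begin{itemize}
\item[(i)] Over the skew field of fractions of $\Upsilon_c$, the matrix $\bX$ is conjugate to a numerical Jordan matrix with characteristic polynomial $\chi$. Each eigenvalue carries exactly one Jordan block, except that for exceptional values the eigenvalue $q^{1-n}$, of multiplicity $r$, carries two blocks, of sizes $r-1$ and $1$.
\item[(ii)] Let $W$ be any nonzero $\Upsilon_c$-module. The eigenvalues of $\bX$ on $\CC^n\otimes W$ are exactly the $\lambda_a$, and $\chi_{\min}(\bX)=0$. If $q^4\ne1$, then $\chi_{\min}$ is the minimal polynomial of $\bX$ on $\CC^n\otimes W$.
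\item[(iii)] If $q^4=1$, the last statement fails for $n=3$, $C_1=1$, and some irreducible $W$.
\end{itemize}
\end{theorem}

The proof is a study of the poles of $G(\lambda):=\Psi(\lambda)^{-1}$. This matrix is lower triangular, and by Lemma~\ref{lm:pencil}
\begin{equation}\label{chain}
U_aG_{ab}=\sum_{b=a_0<a_1<\dots<a_l=a}\frac{(-1)^l}{\prod_{i=0}^l(\lambda-\lambda_{a_i})}\,\bigl(\Psi_{a_la_{l-1}}U_{a_{l-1}}^{-1}\bigr)\cdots\bigl(\Psi_{a_1a_0}U_{a_0}^{-1}\bigr).
\end{equation}
In particular, $G_{ab}\prod_{b\le k\le a}(\lambda-\lambda_k)$ is a polynomial in $\lambda$. The same holds over $\Upsilon$, before the Casimirs are fixed. We first exhibit a term of $G$ that cannot cancel, and then the cancellation responsible for the exceptional case.

\subsection{A term that does not cancel}

\begin{lemma}\label{lm:corner}
Over $\Upsilon_c$, write $U_nG_{n1}=\sum_i g_i(\lambda)[x_i]$, with $g_i\in\CC(\lambda)$ nonzero and with $x_i\in\LA$ of distinct degrees. Then all coordinates of the vectors $\partial x_i-\partial x_j$ lie in $\{0,\pm1,\pm2\}$, and one of the $g_i$, in lowest terms, has denominator $\chi_{\min}$.
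\end{lemma}

\begin{proof}
For $a>b$, the element $\Psi_{ab}U_b^{-1}$ is a multiple of $D_a^{-1}\Theta_{ab}[\mu_{\bar b}]^{-1}D_b$. By \eqref{M} and \eqref{Theta}, its monomials have degrees
$$
\partial(d_b-d_a)+\sum_{s=b}^{a-1}\epsilon_{s,p_s}\qquad\text{or}\qquad\partial(d_b-d_a)+\sum_{s=b}^{a-1}\epsilon_{n-s,p_{n-s}},
$$
according as they come from $M_{ab}$ or from $M_{\bar b\bar a}$. So each monomial in the expansion \eqref{chain} of $U_nG_{n1}$ has degree
$$
\partial(d_1-d_n)+\eta_1+\dots+\eta_{n-1},
$$
where $\eta_s$ is a coordinate vector of the form $\epsilon_{s,p}$ or $\epsilon_{n-s,p}$. A given coordinate vector occurs at most twice among the $\eta_s$. This proves the first claim.

Put $s^*=\min(s,n-s)$, and consider the terms with $\sum_s\eta_s=\sum_s\epsilon_{s^*,s^*-1}$. In such a term we must have $\eta_s=\epsilon_{s^*,s^*-1}$ for every $s$. A monomial of $\Theta_{ab}$ with $a-b\ge2$ contributes two vectors $\epsilon_{u,p}$ and $\epsilon_{u+1,p'}$ with $p'\le p\le u-1$, and the second is not of the required form. Hence only the chain $1<2<\dots<n$ contributes. Its factors come from
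$$
\Theta_{s+1,s}=\sigma^sM_{s+1,s}-\lambda q^{-1}\sigma^{s-n}M_{n-s+1,n-s},
$$
and in each of them we must take the monomial $[\mu_{s^*}+w_{s^*,s^*-1}]$. Up to a nonzero constant, its coefficient is $1$ for $s<n/2$, is $\lambda$ for $s>n/2$, and is $\lambda-q^{1-n}$ for $s=n/2$. The corresponding $g_i$ is thus a nonzero multiple of
$$
\frac{\lambda^{m}}{\chi(\lambda)}\quad(n\text{ odd}),\qquad\frac{\lambda^{m-1}(\lambda-q^{1-n})}{\chi(\lambda)}\quad(n\text{ even}).
$$
Since $\chi(0)\ne0$, its denominator is $\chi_{\min}$.
\end{proof}

\subsection{A Pfaffian cancellation}

A skew-symmetric matrix of odd order annihilates the vector of its signed sub-Pfaffians. We need the following quantum version of this fact; for related quantum Pfaffians, see \cite{JZ,BCT}.

\begin{lemma}\label{lm:pf}
Let $Y$ be a quantum matrix of order $N=2k+1$, and write $a'=N+1-a$. Put
$$
u_b=\sum\sigma^{|I_{<b}|}\Delta(I|J'),
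$$
the sum being over the decompositions $\{1,\dots,N\}=I\sqcup J\sqcup\{b\}$ with $|I|=|J|=k$. Then, for every $a$,
$$
\sum_{b=1}^N\bigl(\sigma^{b'}Y_{ab'}-\sigma^aY_{ba'}\bigr)u_b=0 .
$$
\end{lemma}

\begin{proof}
For each such decomposition we have
\begin{equation}\label{count}
|I_{<b}|-|J_{>b}|=b-k-1,
\end{equation}
whence $b'+|I_{<b}|=k+1+|J'_{<b'}|$. Summing first over $b$ with $I$ fixed and using \eqref{row}, we get
$$
\sum_b\sigma^{b'}Y_{ab'}u_b=\sum\sigma^{k+1+|I_{<a}|}\Delta\bigl(I\cup a\,|\,(J\cup a)'\bigr).
$$
Summing first over $b$ with $J$ fixed and using \eqref{col}, we get
$$
\sum_b\sigma^{a}Y_{ba'}u_b=\sum\sigma^{a+|J_{>a}|}\Delta\bigl(I\cup a\,|\,(J\cup a)'\bigr).
$$
Both sums on the right run over the decompositions $I\sqcup J\sqcup\{a\}$. They agree term by term by \eqref{count}.
\end{proof}

\begin{lemma}\label{lm:vanish}
Let $n$ be even and $1\le i\le m$. The polynomial $G_{\bar\imath,i}(\lambda)\prod_{a=i}^{\bar\imath}(\lambda-\lambda_a)\in\Upsilon[\lambda]$ vanishes at $\lambda=q^{1-n}$.
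\end{lemma}

\begin{proof}
We work over the skew field of fractions of $\widehat\Upsilon$, with the Casimirs not fixed, and set $\lambda=q^{1-n}$. Then $\Psi$ and $\Theta$ have nonzero diagonal entries, and we must show that $(\Theta^{-1})_{\bar\imath,i}=0$. This is the lower-left entry of the inverse of the diagonal block $\Theta^\circ$ of $\Theta$ with indices $i,\dots,\bar\imath$.

Apply Lemma~\ref{lm:pf} with $N=\bar\imath-i=2k+1$ and $Y_{ab}=M_{i+a,\,i-1+b}$. Since $\lambda q^{-1}=\sigma^n$, formula \eqref{Theta} reads
$$
\Theta_{i+a,\,i-1+b'}=\sigma^{i-1}\bigl(\sigma^{b'}Y_{ab'}-\sigma^aY_{ba'}\bigr),\qquad1\le a,b\le N.
$$
So the column $v$ with $v_{i-1+b'}=u_b$ and $v_{\bar\imath}=0$ is annihilated by all rows of $\Theta^\circ$ except possibly the first.

We check that $v\ne0$. The element $\sigma^{-k}u_N$ is the sum of the minors of $M$ with rows $I$ and columns $\bar J$, where $I\sqcup J=\{i+1,\dots,\bar\imath-1\}$ and $|I|=|J|=k$. The sets $I$ and $\bar J$ have the same sum of elements. As $M$ is triangular, such a minor vanishes unless $I=\bar J$, and then it equals $\prod_{a\in I}[\mu_a]$. These $2^k$ products have distinct exponents, so $u_N\ne0$.

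It follows that $v$ is the first column of $(\Theta^\circ)^{-1}$ multiplied on the right by a nonzero element. Since $v_{\bar\imath}=0$, the last entry of this column is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Write $\Psi=\lambda\Psi_1-\Psi_0$. By \eqref{pencil},
\begin{equation}\label{conj}
\bX=P^\dagger\,\Psi_0\Psi_1^{-1}\,(P^\dagger)^{-1},
\end{equation}
and $\Psi_0\Psi_1^{-1}$ is lower triangular with diagonal $\lambda_1,\dots,\lambda_n$. Hence $\chi(\bX)=0$, and $\bX$ acts as $\lambda_a$ on a subquotient of $\CC^n\otimes W$ isomorphic to $W$. The roots of the minimal polynomial, which are the eigenvalues, are therefore exactly the $\lambda_a$.

For $f\in\CC[\lambda]$, the expression $(f(\lambda)-f(\bX))(\lambda-\bX)^{-1}$ is a polynomial in $\lambda$, while $f(\bX)(\lambda-\bX)^{-1}$ is a polynomial only if $f(\bX)=0$. By \eqref{pencil}, the matrices $(\lambda-\bX)^{-1}$ and $G(\lambda)$ differ by invertible factors independent of $\lambda$. So, in any module $W$,
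\begin{equation}\label{crit}
f(\bX)=0\quad\Longleftrightarrow\quad f(\lambda)G(\lambda)\text{ has no poles}.
\end{equation}

\emph{The polynomial $\chi_{\min}$ annihilates $\bX$.} Only exceptional values need an argument. The $r$ indices $a$ with $\lambda_a=q^{1-n}$ form a set stable under $a\mapsto\bar a$. Let $i$ be the smallest of them, so that $\bar\imath$ is the largest. Cut $\Psi$ into three diagonal blocks, the middle one having indices $i,\dots,\bar\imath$. The inverses of the outer blocks are regular at $q^{1-n}$, and each term in the formula for the inverse of a block-triangular matrix contains the inverse of the middle block at most once. It is thus enough to bound the poles of $G_{ab}$ for $i\le b\le a\le\bar\imath$. Their order at $q^{1-n}$ is at most $r-1$: by \eqref{chain} if $(a,b)\ne(\bar\imath,i)$, and by Lemma~\ref{lm:vanish} if $(a,b)=(\bar\imath,i)$. Now \eqref{crit} gives $\chi_{\min}(\bX)=0$.

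\emph{No proper divisor annihilates $\bX$.} Suppose that $q^4\ne1$, or that $q$ is arbitrary and $W=\Upsilon_c$. The monomials $[x_i]$ of Lemma~\ref{lm:corner} then act by linearly independent operators; in the first case this is Lemma~\ref{lm:indep}. If $f(\bX)=0$, then \eqref{crit} shows that every $fg_i$ is a polynomial, and Lemma~\ref{lm:corner} shows that $\chi_{\min}$ divides $f$. This proves (ii).

\emph{Proof of} (i). Let $\mathbb F$ be the skew field of fractions of $\Upsilon_c$, and let $\bX$ act on the right vector space $\mathbb F^n$. The $\lambda_a$ are central, so $\mathbb F^n$ is the direct sum of generalized eigenspaces. By \eqref{conj}, their dimensions are the multiplicities of the roots of $\chi$. A nilpotent operator over a skew field has a Jordan basis, by the usual proof. The size of the largest block for each eigenvalue is read from the minimal polynomial, which is $\chi_{\min}$ by the case $W=\Upsilon_c$ above. This leaves only the stated Jordan form.

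\emph{Proof of} (iii). Let $n=3$ and $C_1=1$, so that $\lambda_1=\lambda_3=q^{-2}$. Put
$$
E=M_{21}+M_{32}=[z_1]+[z_2]+[z_3],\qquad z_1=\mu_2-e_{0,1},\quad z_2=\mu_2+e_{2,0},\quad z_3=z_2+e_{1,1}.
$$
At $\lambda=q^{-2}$ we have $\Theta_{21}=\sigma E$, $\Theta_{32}=\sigma^2E$, $\Theta_{22}=(\sigma+\sigma^2)M_{22}$, and $\Theta_{31}=(\sigma+\sigma^2)M_{31}$. By \eqref{chain}, the value of $\chi G_{31}$ at this point is, up to units, $D_3^{-1}RD_3^{-1}$, where
$$
R=EM_{22}^{-1}E-(2-q-q^{-1})M_{31}=\sum_i[2z_i-\mu_2]+(q+q^{-1})\sum_{i<j}[z_i+z_j-\mu_2].
$$
Here we used that $M_{31}=[z_1+z_2-\mu_2]$ and that $\langle z_i-\mu_2,z_j-\mu_2\rangle$ equals $0$, $1$, $-1$ for $(i,j)=(1,2)$, $(1,3)$, $(2,3)$. The differences $z_2-z_1=f_2$ and $z_3-z_2=e_{1,1}$ form a basis of $\LA/\ker\partial$, and their pairing is $-2$. So for $x\in\LA$ the monomial $[x]$ is central if $q=\pm1$, and $[2x]$ is central if $q^2=-1$; in the latter case the second sum in $R$ is absent. In both cases $D_3^{-1}RD_3^{-1}$ is a unit times a central element of $\Upsilon_c$ having at least three terms. This central element is not a unit, so it vanishes in some irreducible module $W$. In this module $\chi G/(\lambda-q^{-2})$ has no poles, because the denominators of the other entries of $G$ omit $\lambda-\lambda_1$ or $\lambda-\lambda_3$. By \eqref{crit}, the minimal polynomial has degree at most two. \qed

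\begin{remark}\label{rm:shift}
Theorem~4.1 of \cite{CSH} (arXiv version) has the factor $q^{-n}$ in every eigenvalue, whereas in \eqref{roots} all eigenvalues but the middle one carry $q^{1-n}$. The difference is the factor $q^{\theta_a}$ in the proof of Lemma~\ref{lm:pencil}, which appears because the $C_i$ are not central in $\widehat\Upsilon$. The case $n=2$ gives a direct check. There $\bA_{12}=C_1^{1/2}+C_1^{-1/2}$, and
$$
\det(\bA-\lambda\bA^\dagger)=(q^{-1/2}-\lambda q^{1/2})^2+\lambda\bA_{12}^2=q\,(\lambda+q^{-1}C_1)(\lambda+q^{-1}C_1^{-1}).
$$
The semiclassical statement of \cite{CSH} is not affected.
\end{remark}

Since $\lambda^N-\mathrm{const}$ has simple roots for a nonzero constant, part (ii) of the theorem yields the following criterion.

\begin{corollary}\label{cor:order}
Let $q^4\ne1$, and let $W$ be a nonzero $\Upsilon_c$-module. The operator $\bX$ is diagonalizable on $\CC^n\otimes W$ if and only if either the $\lambda_a$ are distinct, or $n$ is even and the only coincidence among them is $\lambda_a=\lambda_{\bar a}=q^{1-n}$ for a single pair $\{a,\bar a\}$. For $N\ge1$, the operator $\bX^N$ is scalar if and only if, in addition, all $\lambda_a^N$ are equal.
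\end{corollary}

For odd $n$ we have $\lambda_a\lambda_{\bar a}=q^2\lambda_{m+1}^2$ for $a\le m$, so $\bX^N$ can be scalar only if $q^{2N}=1$.

\section{Semiclassical Jordan strata}\label{s:classical}

In this section $\log q=0$, so that $\bX=\bA\bA^{-\T}$. The matrix $\bA$ is a function on the covering $\widehat\X=\Hom(\frac12\LA,\CC^*)$ of the cluster torus $\X=\Hom(\LA,\CC^*)$. By \eqref{conj} and Lemma~\ref{lm:pencil}, the Jordan form of $\bX$ depends only on the point of $\X$. Let $\X_c\subset\X$ be a level set of $C_1,\dots,C_m$, let $\widehat\X_c\subset\widehat\X$ be its preimage, and let $\chi$ be as above.

A \emph{Jordan type} $\pi$ assigns to each $\lambda\in\CC^*$ the partition $\pi(\lambda)$ formed by the sizes of the blocks with eigenvalue $\lambda$. We call $\pi$ \emph{admissible} if $\pi(\lambda)=\pi(\lambda^{-1})$ for all $\lambda$, and if the even parts of $\pi(1)$ and the odd parts of $\pi(-1)$ have even multiplicities. Taking the Jordan type of $\beta\beta^{-\T}$ gives a bijection between congruence classes of invertible complex matrices $\beta$ and admissible types \cite{HS}. We denote the class of type $\pi$ by $\mathcal O_\pi$.

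For a partition $\nu$, let $\nu^*$ be the conjugate partition and $o(\nu)$ the number of odd parts. Let $\mathrm{SYT}(\nu)$ and $\mathrm{SDT}(\nu)$ be the numbers of standard Young tableaux and of standard domino tableaux of shape $\nu$; in the latter, the corner box is left uncovered if $|\nu|$ is odd. Put
$$
h(\pi)=\frac12\Bigl(\sum_{\lambda}\sum_i\bigl(\pi(\lambda)_i^*\bigr)^2-o(\pi(1))+o(\pi(-1))\Bigr),\qquad d(\pi)=\frac{h(\pi)-m}{2}.
$$

\begin{theorem}\label{th:classical}
Let $\pi$ be a Jordan type with characteristic polynomial $\chi$, and let $\X_{c,\pi}$ be the set of points of $\X_c$ at which $\bX$ has type $\pi$.
\begin{itemize}
\item[(i)] The set $\X_{c,\pi}$ is nonempty if and only if $\pi$ is admissible and is not the type of the scalar matrix $-1$.
\item[(ii)] In that case $\X_{c,\pi}$ has pure codimension $d(\pi)$ in $\X_c$, and the number of its irreducible components is
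$$
\mathrm{SDT}(\pi(1))\;\mathrm{SDT}(\pi(-1))\prod_{\{\lambda,\lambda^{-1}\},\ \lambda\ne\pm1}\mathrm{SYT}(\pi(\lambda)).
$$
\item[(iii)] The image of $\widehat\X_c$ in $\A_n$ contains a dense subset of $\mathcal O_\pi\cap\A_n$ for each such $\pi$. Hence it contains a dense subset of every symplectic leaf with characteristic polynomial $\chi$.
\item[(iv)] At every point of $\X$ with positive coordinates, $\bX$ has one Jordan block for each eigenvalue.
\end{itemize}
\end{theorem}

We reduce (i) and (ii) to the following known facts. Let $\mathsf G$ be one of the groups $GL(V)$, $O(V)$, $Sp(V)$, and let $u\in\mathsf G$ be unipotent, with Jordan partition $\nu$ and centralizer $Z$. Consider the Springer fiber of $u$, that is, the variety of $u$-stable complete flags, which for $O(V)$ and $Sp(V)$ are required to be their own orthogonals.
\begin{itemize}
\item The Springer fiber is nonempty and has pure dimension $\frac12(\dim Z-\operatorname{rk}\mathsf G)$. The dimension of $Z$ is $\sum(\nu_i^*)^2$ for $GL$, is $\frac12(\sum(\nu_i^*)^2-o(\nu))$ for $O$, and is $\frac12(\sum(\nu_i^*)^2+o(\nu))$ for $Sp$ \cite{Spal,Jantzen}.
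\item The $Z$-orbits on the set of its irreducible components correspond to the orbital varieties of the class of $u$. Their number is $\mathrm{SYT}(\nu)$ for $GL$, and $\mathrm{SDT}(\nu)$ for $O$ and $Sp$ \cite{Spal,McG,Pietraho}.
\end{itemize}
The point to be proved is that the single cluster torus misses none of the components.

\subsection{The cluster torus inside a space of forms}

Let $B_-$ be the group of invertible lower-triangular matrices. It acts on $\B:=B_-S$ by $\beta\mapsto g\beta g^\T$. For $i\ge0$, $k\ge1$, and $i+k\le n$, let $\Delta_{i,k}(M)$ be the minor of $M\in B_-$ in rows $i+1,\dots,i+k$ and columns $1,\dots,k$. Let $\B^\circ\subset\B$ be the open set of those $MS$ for which no $\Delta_{i,k}(M)$ vanishes.

Let $\Lambda'\subset\Lambda$ be spanned by the $e_{j,k}$ with $j+k<n$. Formula \eqref{M} identifies $\Hom(\Lambda',\CC^*)$ with $\B^\circ$. This is the standard network parametrization \cite{FZ}. Indeed, only one family of disjoint paths contributes to $\Delta_{i,k}$, and with $\Delta_{i,0}=1$ we have
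$$
\Delta_{i,k}/\Delta_{i,k-1}=\Bigl[\sum_{l<k,\ j+l<i+k}e_{j,l}\Bigr].
$$
These exponents form a basis of $\Lambda'$, and a lower-triangular matrix is recovered entry by entry from nonzero values of the $\Delta_{i,k}$.

Let $\B_c\subset\B$ be given by the equations $\beta_{a\bar a}=\lambda_a\beta_{\bar aa}$; it is stable under $B_-$. By \eqref{A}, the matrix $\bA$ is congruent to $MS$. Since $\Lambda'=\LA\oplus\bigoplus_{j=0}^{n-1}\mathbb Ze_{j,0}$, we obtain
\begin{equation}\label{product}
\B_c\cap\B^\circ\cong\X_c\times(\CC^*)^n,\qquad\mathcal O_\pi\cap\B_c\cap\B^\circ\cong\X_{c,\pi}\times(\CC^*)^n .
\end{equation}

We use row vectors, and write $\beta(x,y)=x\beta y^\T$ and ${}^\perp F=\{x:\beta(x,F)=0\}$. For an invertible matrix $g$, let $F(g)$ be the flag whose $k$th member is spanned by the last $k$ rows of $g$. The map $g\mapsto F(g)$ sends $B_-$ onto a dense open subset of the flag variety.

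\begin{lemma}\label{lm:generic}
Suppose that $\beta\in\B$ is not skew-symmetric. Then $g\beta g^\T\in\B^\circ$ for all $g\in B_-$ such that $F(g)$ lies in a certain dense Zariski open set of flags.
\end{lemma}

\begin{proof}
We first show that a nondegenerate form that is not skew-symmetric has nondegenerate subspaces of all dimensions. Let the dimension of the space be at least two. The quadratic form $\beta(x,x)$ vanishes identically on at most two hyperplanes, so we can choose $v$ with $\beta(v,v)\ne0$ such that ${}^\perp v$ is not one of them. The form is block triangular with respect to $\CC v\oplus{}^\perp v$. Its restriction to ${}^\perp v$ is nondegenerate and not skew-symmetric, and we conclude by induction.

Let $E_a$ be the span of the first $a$ coordinate vectors, let $g\in B_-$, and put $F=F(g)$. Rows $i+1,\dots,i+k$ of $g$ span $E_{i+k}\cap F_{n-i}$. The minor $\Delta_{i,k}(g\beta g^\T S^{-1})$ is, up to sign, the determinant of the pairing between this space and $F_k$. So it is nonzero exactly when
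\begin{equation}\label{transv}
E_{i+k}\cap F_{n-i}\cap{}^\perp F_k=0 .
\end{equation}
This is an open condition on the flag variety, which is irreducible. It therefore suffices to satisfy it for each pair $(i,k)$ separately. A generic $F_k$ is nondegenerate, and $E_{i+k}\cap{}^\perp F_k$ has dimension $i$. The latter space meets $F_k$ trivially, so it has a complement $F_{n-i}\supseteq F_k$. This choice satisfies \eqref{transv}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:classical}}

The condition in (i) is necessary, because a unipotent triangular matrix is not skew-symmetric. Assume that it holds. Fix $\beta\in\mathcal O_\pi$, let $H$ be its isometry group, and put $X=\beta\beta^{-\T}$.

We have $\beta(x,y)=\beta(y,xX)$. Hence $X$ is an isometry commuting with $H$, and its generalized eigenspaces satisfy $\beta(V_\lambda,V_{\lambda'})=0$ unless $\lambda\lambda'=1$. For $X$-stable subspaces, left and right orthogonality coincide. On $V_{\pm1}$ the form
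$$
\beta(x,y)\pm\beta(y,x)=\beta\bigl(y,x(X\pm1)\bigr)
$$
is nondegenerate, and it defines the same orthogonality of $X$-stable subspaces as $\beta$. Consequently $H$ is the product of the centralizers of the unipotent part of $X$ in $O(V_1)$, in $Sp(V_{-1})$, and in $GL(V_\lambda)$, with one $\lambda$ taken from each pair $\{\lambda,\lambda^{-1}\}$, $\lambda\ne\pm1$. The ranks of these classical groups add up to $m$, and $\dim H=h(\pi)$.

Let $\mathcal F$ be the variety of $X$-stable complete flags $E$ such that $\beta(E_a,E_{n-a})=0$ and $X$ acts as $\lambda_a$ on $E_a/E_{a-1}$ for all $a$. An $X$-stable flag with this sequence of eigenvalues is the same as a collection of $X$-stable complete flags in the spaces $V_\lambda$. Since $\lambda_{\bar a}=\lambda_a^{-1}$, the orthogonality condition says that the flag in $V_{1/\lambda}$ is the orthogonal of the flag in $V_\lambda$. So $\mathcal F$ is the product of the Springer fibers for the above groups. It is nonempty, of pure dimension $d(\pi)$, and the number of $H$-orbits on its components is the product in (ii).

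We now use the double fibration of \cite{Spal}. Let $\mathcal Y=\{g\in GL_n:g\beta g^\T\in\B_c\}$. A matrix lies in $\mathcal Y$ exactly when the flag spanned by its initial rows lies in $\mathcal F$. Thus $\mathcal Y$ is a principal $B_-$-bundle over $\mathcal F$, and a principal $H$-bundle over $\mathcal O_\pi\cap\B_c$. As $B_-$ is connected, the components of $\mathcal O_\pi\cap\B_c$ correspond to the $H$-orbits on the components of $\mathcal F$, and each has dimension
$$
d(\pi)+\dim B_--h(\pi)=\dim B_--m-d(\pi)=\dim\B_c-d(\pi).
$$
Each component is stable under the connected group $B_-$, so it meets $\B^\circ$ by Lemma~\ref{lm:generic}. Together with \eqref{product}, this proves (i) and (ii).

For (iii), take $\beta\in\mathcal O_\pi\cap\B_c$ and let $\mathcal E=\{\gamma\in GL_n:\gamma\beta\gamma^\T\in\A_n\}$. The map $\gamma\mapsto\gamma\beta\gamma^\T$ sends $\mathcal E$ onto $\mathcal O_\pi\cap\A_n$. By the Gram--Schmidt process, $\gamma\mapsto F(\gamma)$ is an unramified covering of the open set of flags with nondegenerate members, and two points of a fiber differ only in the signs of their rows. By Lemma~\ref{lm:generic}, for $\gamma$ in a dense subset of $\mathcal E$ we have $F(\gamma)=F(g)$, where $g\in B_-$ and $g\beta g^\T\in\B_c\cap\B^\circ$. Extend the corresponding character of $\Lambda'$ to $\frac12\Lambda$. This gives a point of $\widehat\X_c$ at which, by \eqref{A},
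$$
\bA=\gamma_1\beta\gamma_1^\T,\qquad\gamma_1=K^{-1}\M_1^\T g .
$$
Since $K^{-1}\M_1^\T$ is upper triangular, $F(\gamma_1)=F(\gamma)$. Hence $\gamma\beta\gamma^\T=\varepsilon\bA\varepsilon$ for a diagonal matrix $\varepsilon$ of signs. By \eqref{Pexp}, changing the sign of the coordinate $[f_r/2]$ changes the signs of the columns $b>r$ of $P$, and it does not change $\Psi$. These changes produce every $\varepsilon$ up to an overall sign. So $\varepsilon\bA\varepsilon$ also lies in the image of $\widehat\X_c$, which proves (iii).

Part (iv) is a standard total positivity argument. At a positive point we may take $M$ totally nonnegative, with $M_{n1}>0$. The matrix $(-1)^{n-1}\bX$ is conjugate to $L=M\cdot SM^{-\T}S^{-1}$. The second factor is invertible, lower triangular, and totally nonnegative, by Jacobi's formula for the minors of an inverse. So $L$ is totally nonnegative, its eigenvalues are positive, and $L_{n1}>0$. The minor of $L-\lambda$ in rows $I=\{2,\dots,n\}$ and columns $J=\{1,\dots,n-1\}$ equals
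$$
\sum_{T\subseteq I\cap J}\lambda^{|T|}\det L_{I\setminus T,\,J\setminus T}\ \ge\ \lambda^{n-2}L_{n1}>0\qquad(\lambda>0).
$$
Every eigenspace of $L$ is therefore one-dimensional. \qed

\begin{remark}
Let $\pi(-1)=(1^{2k})$ with $2k<n$, and let all other eigenvalues be simple. The stratum is then irreducible, of codimension $k^2$ in $\X_c$. For $2k=n-3$ or $2k=n-4$ its points satisfy the rank condition studied in \cite{Geom,Choi}. Reducible strata also occur: for $n=5$ and $C_1=C_2=1$, the type $\pi(1)=(3,1,1)$ gives two components of codimension one.
\end{remark}

\section{Concluding remarks}\label{s:conclusion}

The quantum and semiclassical answers are of opposite kinds. For $q=1$, each level set of the Casimirs realizes every Jordan type that occurs in $\A_n$ with the given eigenvalues. For $q^4\ne1$, no representation of the cluster variables shortens the longest Jordan block of any eigenvalue. In particular, a leaf whose minimal polynomial is a proper divisor of $\chi_{\min}$ cannot be quantized by imposing such an identity on a module over the full quantum torus; some reduction of the variables is needed.

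The substitution $\bA\mapsto B\bA B^\dagger$ conjugates $\bX$. Theorem~\ref{th:main}(ii) therefore applies to every matrix of this form, triangular or not, provided $B$ and $B^\dagger$ are invertible over an algebra containing $\Upsilon_c$.

In an individual module $W$, Theorem~\ref{th:main} gives the size of the longest block for each eigenvalue. We have not determined how many shorter blocks occur in $W$. For the finite-dimensional modules at roots of unity, it would be interesting to express these numbers through the strata of Theorem~\ref{th:classical}.

\end{document}
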